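\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\DC{\operatorname{dcov}_\alpha}
\newcommand\hD{\operatorname{dcov}_\alpha^{\wedge}}
\newcommand\tD{\operatorname{dcov}_\alpha^{\sim}}
\newcommand\HD{\operatorname{dcov}_\alpha^{\mathsf H}}
\newcommand\hX{\widehat X}
\newcommand\hY{\widehat Y}
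\newcommand\tX{\widetilde X}
\newcommand\tY{\widetilde Y}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\bbR{\mathbb R}
\newcommand\ga{\alpha}
\newcommand\gax{\alpha^{*}}
\newcommand\eps{\varepsilon}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\ip[1]{\langle#1\rangle}
\newcommand\pfcase[2]{\smallskip\noindent\emph{Case #1: #2.}}

\title[Exact moment conditions for distance covariance]
{Exact moment conditions for distance covariance in metric and Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\ga$-distance covariance of two random variables in separable metric
spaces can be defined by alternating sums of four distances or by doubly
centred distances. Janson (2019) proved that both versions exist and agree
when each variable has a moment of order $\max(\ga,2\ga-2)$. We replace this
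by one weaker condition on the joint tail. For non-degenerate variables our
condition is also necessary: in all metric spaces if $\ga<1$, in Hilbert
spaces if $\ga<2$, and in finite-dimensional normed spaces for every $\ga$.
For $\ga<2$ we characterize the spaces in which it is necessary. Without any
moment condition, the two versions agree whenever both are defined.

We also prove strong consistency of the empirical distance covariance under
a mixed moment condition, which for $\ga\le1$ is necessary in all metric
spaces. The results answer seven problems posed by Janson. In particular, for
$1<\ga<2$ the optimal Lorentz space is $L^{\ga,2\ga}$, and not the
conjectured $L^{\ga,2}$.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

\emph{Distance covariance} quantifies the dependence between two random
variables through the distances between independent copies of them. It goes
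back to Feuerverger \cite{Feu} for real variables and to Sz\'ekely, Rizzo and
Bakirov \cite{SRB} for Euclidean spaces. Lyons \cite{Lyons} carried it over
to metric spaces, and Sejdinovic et al.\ \cite{SSGF} to semimetrics of
negative type. We ask for which distributions it exists, and for which
distributions its empirical version converges.

Let $\cX$ and $\cY$ be separable metric spaces, with both metrics denoted by
$d$, and let $Z=(X,Y)$ be a random element of $\cX\times\cY$ with independent
copies $Z_i=(X_i,Y_i)$. Fix a base point $o$ in each space (the origin, in a
normed space) and put $\norm x:=d(x,o)$. Let $\ga>0$, and define
\begin{align}
 \gax:=\max(\ga,2\ga-2),\qquad R:=1\vee\norm X,\qquad S:=1\vee\norm Y .
\end{align}
We use the following definitions from Janson \cite{Janson}, with no moment
assumption. An expectation is \emph{defined} if it exists in
$[-\infty,\infty]$, and \emph{finite} if the integrand is in $L^1$. We
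usually omit the arguments $(X,Y)$.

\begin{definition}\label{Dhat}
$\hD(X,Y):=\frac14\E[\hX\hY]$, where
\begin{align}\label{hX}
 \hX:=d(X_1,X_2)^\ga-d(X_2,X_3)^\ga+d(X_3,X_4)^\ga-d(X_4,X_1)^\ga
\end{align}
and $\hY$ is formed in the same way from $Y_1,\dots,Y_4$.
\end{definition}

\begin{definition}\label{Dtilde}
If $\hX,\hY\in L^1$, let $\tX:=\E(\hX\mid Z_1,Z_2)$ and
$\tY:=\E(\hY\mid Z_1,Z_2)$, and put $\tD(X,Y):=\E[\tX\tY]$. Otherwise $\tD$
is undefined.
\end{definition}

\begin{definition}\label{DH}
Let $\ga<2$ and let $\cX,\cY$ be Hilbert spaces. Let $\xi,\eta$ be sequences
of independent standard normal variables, independent of each other and of
$Z$, and write $\xi\cdot x:=\sum_i\xi_i\ip{x,e_i}$ for a fixed orthonormal
basis $(e_i)$, and similarly $\eta\cdot y$. With
$\sigma(\mathrm dr):=\ga2^{\ga/2}\Gamma(1-\ga/2)^{-1}r^{-1-\ga}\dd r$ on
$(0,\infty)$, put
\begin{align}\label{dH}
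 \HD(X,Y):=\iint\E\bigl|\Cov\bigl(e^{\ii r\xi\cdot X},e^{\ii s\eta\cdot Y}
 \mid\xi,\eta\bigr)\bigr|^2\,\sigma(\mathrm dr)\,\sigma(\mathrm ds).
\end{align}
Here the covariance is bilinear, without complex conjugation.
\end{definition}

Definition \ref{DH} builds on Dehling et al.\ \cite{DMMST}. In Euclidean
spaces it is the definition by characteristic functions in \cite{SRB}, see
\cite[Theorem 6.2]{Janson}. There is also a definition by three uncentred
moments. Its domain is determined completely in \cite[Theorem 8.1]{Janson},
so we leave it aside.

The main result on existence is due to Janson
\cite[Theorems 3.5 and 6.4]{Janson}, extending the case $\ga=1$ in
\cite{Lyons}. It says that the definitions give the same finite value
$\DC(X,Y)$ if
\begin{align}\label{old}
 \E\norm X^{\gax}<\infty\qquad\text{and}\qquad\E\norm Y^{\gax}<\infty .
\end{align}
The exponent cannot be lowered in both conditions at once. For $\ga\le1$,
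Janson weakened \eqref{old} to the Lorentz space condition
$\norm X,\norm Y\in L^{\ga,2\ga}$, which he showed to be necessary when $Y=X$
is real, but not in $\ell^1$ \cite[Theorem 9.6, Remarks 9.2 and 9.9]{Janson}.
He also proved that the empirical distance covariance is strongly consistent
under \eqref{old} \cite[Theorem 4.4]{Janson}. For $\ga=1$, Jakobsen
\cite{Jak} had earlier obtained consistency from a mixed moment of order
$5/6$. Kroll \cite{Kroll} extended Janson's consistency theorem to ergodic
samples. Marginal moment conditions like \eqref{old} are still the standard
assumption, see for example \cite{Edelmann}.

Our main result is that the right condition is
\begin{equation}\label{M}\tag{M}
 \begin{cases}
 \E\bigl[(R_1\wedge R_2)^\ga(S_1\wedge S_2)^\ga\bigr]<\infty,&0<\ga<2,\\[2pt]
 \E (RS)^{\ga-1}<\infty,&\ga\ge2 .
 \end{cases}
\end{equation}
It follows from the simpler condition
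\begin{equation}\label{M+}\tag{M$^+$}
 \E(RS)^{\gax/2}<\infty,
\end{equation}
because $r\wedge r'\le\sqrt{rr'}$, and \eqref{M+} follows from \eqref{old} by
the Cauchy--Schwarz inequality. Under \eqref{M}, all applicable definitions
give the same finite value (Theorems \ref{Tsuff} and \ref{TH}). Conversely,
if $X$ and $Y$ are non-degenerate, that is, not a.s.\ constant, then
\begin{align}\label{main}
 \hD\text{ is finite}\iff\tD\text{ is finite}\iff\text{\eqref{M} holds}
\end{align}
in all metric spaces if $\ga<1$, in Hilbert spaces if $\ga<2$, and in
finite-dimensional normed spaces for every $\ga$ (Theorem \ref{Tnec}). The
first two ranges of $\ga$ cannot be enlarged. For $\ga<2$ we find the exact
geometric property that a space needs for \eqref{main}
(Theorem \ref{Tsharp}).

The proof begins in Section \ref{Sequal} with a comparison of the definitions
that uses no moment condition. We show that $\hD=\tD$ whenever both are
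defined, finite or not. This was known for $Y=X$, for finite values in spaces
of negative type, and under extra integrability
\cite[Corollary 8.12, Theorems 9.18 and 9.12]{Janson}. Sections
\ref{Ssuff}--\ref{SH} treat sufficiency, necessity and Hilbert spaces.

In Section \ref{Scons} we prove strong consistency under \eqref{M+}. For
non-degenerate variables this condition is necessary, even for the estimator
to stay bounded, in all metric spaces if $\ga\le1$ and in Hilbert spaces if
$\ga<2$. Thus, in the standard case $\ga=1$, the empirical distance
covariance of two non-degenerate variables in arbitrary separable metric
spaces has an a.s.\ finite limit if and only if
\begin{align}
 \E\sqrt{(1+\norm X)(1+\norm Y)}<\infty .
\end{align}
Section \ref{Sinf} determines the $\ga$ for which the value $-\infty$ can
occur, and those for which the first equivalence in \eqref{main} can fail.
The appendix contains an inequality for bilinear forms. Along the way we
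answer all seven numbered problems in \cite[Section 9]{Janson}.

\begin{remark}
When both $d^\ga$ are of negative type, existence and consistency under
\eqref{M+} follow readily from the Hilbert space embeddings in
\cite{Lyons,SSGF}, and we claim no novelty for that special case. General
metric spaces have no such embedding. We embed a majorant instead, which
depends only on the distances to the base point.
\end{remark}

\section{Some notation}\label{Snot}

The letters $C$ and $c$ stand for positive constants, which may depend on
$\ga$, the spaces, the law of $Z$ and any points that have been fixed. We
write $\hX(i,j,k,l)$ for \eqref{hX} evaluated at $X_i,X_j,X_k,X_l$. By
separability, the support of $Z$ has probability one.

If $\hX\in L^1$, let $a_{ij}$ be $\tX$ evaluated at $(X_i,X_j)$, and define
$b_{ij}$ similarly from $\tY$. Then $a_{ij}=a_{ji}$, and by
\cite[Section 8.3]{Janson}, a.s.,
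\begin{align}\label{decomp}
 \E(a_{12}\mid Z_1)=0,\qquad \hX=a_{12}-a_{23}+a_{34}-a_{41}.
\end{align}

In either space, let
\begin{align}
 K(x,x'):=\norm x^\ga+\norm{x'}^\ga-d(x,x')^\ga .
\end{align}
For $\ga=1$ this is twice the Gromov product. Put $K_{ij}:=K(X_i,X_j)$ and
$L_{ij}:=K(Y_i,Y_j)$. Then
\begin{align}\label{hK}
 -\hX=K_{12}-K_{23}+K_{34}-K_{41}.
\end{align}
If $K_{12}\in L^1$, let $\bar K_i:=\E(K_{ij}\mid Z_i)$, where $j\ne i$, and
define $\bar L_i$ similarly. Then
\begin{align}\label{tK}
 -\tX=K_{12}-\bar K_1-\bar K_2+\E K_{12}.
\end{align}
For $0<\gamma<1$ and $s,t\ge0$ we have
\begin{align}\label{conc}
 (2-2^\gamma)(s\wedge t)^\gamma\le s^\gamma+t^\gamma-(s+t)^\gamma
 \le(s\wedge t)^\gamma ;
\end{align}
the first inequality holds because the middle term increases in $s$ and $t$.

\section{Equality without moment conditions}\label{Sequal}

Formally, $\hD=\tD$ follows by expanding $\hX\hY$ with \eqref{decomp}. The
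difficulty is that mixed terms such as $a_{12}b_{23}$ need not be integrable.
The next lemma controls them from one side.

\begin{lemma}\label{Lreal}
Let $a,b,A,B\in\bbR$ and $I\ge0$. If $ab\le I$, $AB\le I$ and
$(a-A)(b-B)\ge-I$, then $aB\le4I$ and $Ab\le4I$.
\end{lemma}

\begin{proof}
Suppose that $aB>4I$. Changing all four signs if necessary, we may assume
$a,B>0$. Then $b\le I/a<B/4$ and $A\le I/B<a/4$. Hence
$(a-A)(B-b)>\frac9{16}aB>I$, a contradiction. The other bound is symmetric.
\end{proof}

\begin{theorem}\label{Tequal}
Let $\ga>0$. If $\hD(X,Y)$ and $\tD(X,Y)$ are both defined in
$[-\infty,\infty]$, then they are equal.
\end{theorem}

\begin{proof}
Unless the two values are the same infinity, we have either
\begin{align}\label{oneside}
 \E(\hX\hY)_-<\infty\qquad\text{and}\qquad\E(a_{12}b_{12})_+<\infty,
\end{align}
or the same with positive and negative parts interchanged. The argument uses
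only the symmetry and integrability of $a_{ij},b_{ij}$ and \eqref{decomp}.
These persist if we change the signs of $\hY$ and $b_{ij}$, so we may assume
\eqref{oneside}.

Let $A:=a_{23}-a_{34}+a_{41}$ and $B:=b_{23}-b_{34}+b_{41}$, so that
\begin{align}\label{expand}
 \hX\hY=(a_{12}-A)(b_{12}-B)=a_{12}b_{12}+AB-a_{12}B-Ab_{12}.
\end{align}
Let $\E'$ denote integration over $Z_1,Z_2$ with $Z_3,Z_4$ fixed. For almost
every $(Z_3,Z_4)$, the variables $a_{23},b_{23},a_{41},b_{41}$ are
$\E'$-integrable with mean zero, and $(a_{23}b_{23})_+$, $(a_{41}b_{41})_+$
and $(\hX\hY)_-$ are $\E'$-integrable. Fix such a value. Each of the six
mixed terms in $AB$ is a product of independent integrable factors, at least
one of which is centred. Thus $\E'(AB)_+<\infty$ and
\begin{align}\label{EAB}
 \E'[AB]=\E'[a_{23}b_{23}]+a_{34}b_{34}+\E'[a_{41}b_{41}].
\end{align}
Lemma \ref{Lreal} with $I:=(a_{12}b_{12})_++(AB)_++(\hX\hY)_-$ now gives
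$\E'(a_{12}B)_+<\infty$.

Write $B=f(Z_1)+g(Z_2)$, and let $B_n:=\tau_n(f(Z_1))+\tau_n(g(Z_2))$, where
$\tau_n(t):=(-n)\vee(t\wedge n)$. Since $\tau_n$ is odd, non-decreasing and
1-Lipschitz, $B_n$ lies between $0$ and $B$. By \eqref{decomp},
$\E'[a_{12}B_n]=0$. Hence
\begin{align}
 \E'|a_{12}B_n|=2\E'(a_{12}B_n)_+\le2\E'(a_{12}B)_+ .
\end{align}
Fatou's lemma shows that $a_{12}B$ is $\E'$-integrable, and dominated
convergence gives $\E'[a_{12}B]=0$. Similarly $\E'[Ab_{12}]=0$. By
\eqref{expand} and \eqref{EAB},
\begin{align}
 \E'[\hX\hY]=\tD+\E'[a_{23}b_{23}]+a_{34}b_{34}+\E'[a_{41}b_{41}].
\end{align}
By \eqref{oneside}, we may integrate this over $Z_3,Z_4$ using the
Fubini--Tonelli theorem. The result is $4\hD=4\tD$.
\end{proof}

We next compare the domains on which the two values are finite. The ``if''
part of the following theorem is \cite[Theorem 9.12]{Janson}.

\begin{theorem}\label{Thatfin}
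Let $\ga>0$ and let $X,Y$ be non-degenerate. Then $\hD$ is finite if and only
if $\hX$, $\hY$, $a_{12}b_{12}$ and $a_{12}b_{13}$ are all in $L^1$. In that
case $\tD=\hD$.
\end{theorem}

\begin{proof}
For the ``if'' part, expand $\hX\hY$ by \eqref{decomp}. Conversely, let
$\hX\hY\in L^1$. Apply Lemma \ref{LA} to the matrices $(d(X_i,X_j)^\ga)$ and
$(d(Y_i,Y_j)^\ga)$ with rows $i\in\{1,3,5,7\}$ and columns
$j\in\{2,4,6,8\}$. This gives
\begin{align}
 \max|\hX(i,j,k,l)|\cdot\max|\hY(i,j,k,l)|
 \le C\max|\hX(i,j,k,l)\hY(i,j,k,l)|,
\end{align}
where each maximum is over rows $i\neq k$ and columns $j\ne l$. The
right-hand side is integrable. Hence so is the product of $\hX(1,2,3,4)$ with
each of
\begin{align}
 \hY(5,6,7,8),\qquad\hY(1,2,7,8),\qquad\hY(1,6,7,8).
\end{align}
The continuous function in \eqref{hX} equals $-2d(x,x')^\ga$ at
$(x,x,x',x')$. Taking $x\ne x'$ in the support of $X$, we see that
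$\E|\hX|>0$, and likewise $\E|\hY|>0$. The first product has independent
factors, so $\hX,\hY\in L^1$. Integrating the other two products over
$Z_3,Z_4,Z_7,Z_8$ gives $a_{12}b_{12},a_{12}b_{16}\in L^1$. The values agree
by Theorem \ref{Tequal}.
\end{proof}

Non-degeneracy is needed, since $\hD=0$ for a constant $Y$ even if
$\hX\notin L^1$. For $\ga\le1$ there is a more explicit criterion, valid in
all metric spaces.

\begin{theorem}\label{Tle1}
Let $\ga\le1$ and let $X,Y$ be non-degenerate. The following are equivalent.
\begin{enumerate}
\item $\hD$ is finite.
\item $\tD$ is finite.
\item $\hX,\hY\in L^1$ and $\E(\tX\tY)_+<\infty$.
\item $K_{12}$, $L_{12}$, $K_{12}L_{12}$ and $K_{12}L_{13}$ are in $L^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(iv)$\implies$(i) follows from \eqref{hK}, (i)$\implies$(ii) from Theorem
\ref{Thatfin}, and (ii)$\implies$(iii) is trivial.

(iii)$\implies$(iv): Since $d^\ga$ is a metric,
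$0\le K(x,x')\le2\norm{x'}^\ga$. Fix $X_3,X_4$ such that $\hX$ is integrable
in $X_1,X_2$. The last three terms in \eqref{hK} are then bounded, so
$K_{12}\in L^1$, as in \cite[Lemma 9.4]{Janson}. Similarly $L_{12}\in L^1$.

Now fix $Z_2$ such that $(\tX\tY)_+$ is integrable in $Z_1$. By \eqref{tK},
$\tX=\bar K_1+O(1)$ and $\tY=\bar L_1+O(1)$. Thus $\tX\tY$ differs from
$\bar K_1\bar L_1\ge0$ by an integrable function of $Z_1$, and
$\E[K_{12}L_{13}]=\E[\bar K_1\bar L_1]<\infty$. Finally, let $Z_2$ be random
again and expand $\tX\tY$ by \eqref{tK}. Every term other than
$K_{12}L_{12}$ is now known to be integrable. Since $K_{12}L_{12}\ge0$, it is
integrable too.
\end{proof}

\section{Existence}\label{Ssuff}

Let $\theta:=\frac12\min\{\ga,(2-\ga)_+\}$, and define for $r,r'\ge1$
\begin{align}\label{m}
 m(r,r'):=(rr')^{\gax/2}\Bigl(\frac{r\wedge r'}{r\vee r'}\Bigr)^\theta=
 \begin{cases}
 (r\wedge r')^\ga,&\ga\le1,\\
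 (r\vee r')^{\ga-1}(r\wedge r'),&1\le\ga\le2,\\
 (rr')^{\ga-1},&\ga\ge2.
 \end{cases}
\end{align}
Then $m\ge1$, and $m$ is an inner product of non-negative functions in
$L^2(0,\infty)$:
\begin{align}\label{fr}
 m(r,r')=\ip{f_r,f_{r'}},\qquad
 f_r(t):=r^{\gax/2-\theta}\boldsymbol1\{t<r^{2\theta}\}.
\end{align}
The first lemma is a two-point form of \cite[Lemma 3.2]{Janson}.

\begin{lemma}\label{LK}
$|K(x,x')|\le C\,m(1\vee\norm x,1\vee\norm{x'})$.
\end{lemma}

\begin{proof}
We may assume $s:=\norm{x'}\le t:=\norm x$. Then $|d(x,x')-t|\le s$. Hence
$|d(x,x')^\ga-t^\ga|$ is at most $s^\ga$ if $\ga\le1$, and at most
$\ga(2t)^{\ga-1}s$ if $\ga\ge1$. Add $s^\ga$ and compare with \eqref{m}.
\end{proof}

For $j,k\ge0$, let $Q_{jk}\subseteq\cX\times\cY$ be the set on which
$2^j\le R<2^{j+1}$ and $2^k\le S<2^{k+1}$, and put
\begin{align}
 w_{jk}:=2^{(j+k)\ga/2}\P(Z\in Q_{jk}),\qquad
 u_j:=2^{j\ga/2}\P(2^j\le R<2^{j+1}).
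\end{align}

\begin{lemma}\label{Ldyadic}
Condition \eqref{M} is equivalent to
\begin{align}\label{Mm}
 \E\bigl[m(R_1,R_2)\,m(S_1,S_2)\bigr]<\infty .
\end{align}
If $\ga<2$, it is also equivalent to $\sum_{j,k}w_{jk}^2<\infty$, and
furthermore
\begin{align}\label{marg}
 \E m(R_1,R_2)<\infty\iff\E(R_1\wedge R_2)^\ga<\infty\iff\sum_ju_j^2<\infty .
\end{align}
\end{lemma}

\begin{proof}
For $\ga\ge2$, the expectation in \eqref{Mm} is $(\E(RS)^{\ga-1})^2$. Let
$\ga<2$, and replace $\theta$ in \eqref{m} by an arbitrary $\tau>0$. The
expectation in \eqref{Mm} is then within constant factors of
\begin{align}
 \sum_{j,k,j',k'}w_{jk}w_{j'k'}2^{-\tau|j-j'|-\tau|k-k'|}.
\end{align}
This sum is at least $\sum w_{jk}^2$. It is at most $C_\tau\sum w_{jk}^2$,
because $2w_{jk}w_{j'k'}\le w_{jk}^2+w_{j'k'}^2$. The choice $\tau=\theta$
gives \eqref{Mm} and the choice $\tau=\ga/2$ gives \eqref{M}. Taking $S=1$ we
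obtain \eqref{marg}.
\end{proof}

\begin{theorem}\label{Tsuff}
Let $\ga>0$ and let $\cX,\cY$ be any separable metric spaces. If \eqref{M}
holds, then $\hD(X,Y)$ and $\tD(X,Y)$ are finite and equal.
\end{theorem}

\begin{proof}
Write $m_{ij}:=m(R_i,R_j)$ and $m'_{ij}:=m(S_i,S_j)$. By \eqref{Mm} and
$m\ge1$, the variables $m_{12}m'_{12}$, $m_{12}$ and $m'_{12}$ are
integrable, and by independence so is $m_{12}m'_{34}$. By \eqref{fr},
Tonelli's theorem and the Cauchy--Schwarz inequality,
\begin{align}
 \E[m_{12}m'_{13}]
 &=\iint\E[f_R(s)f_S(t)]\,\E f_R(s)\,\E f_S(t)\dd s\dd t\notag\\
 &\le\bigl(\E[m_{12}m'_{12}]\,\E m_{12}\,\E m'_{12}\bigr)^{1/2}<\infty .
\end{align}
Hence \eqref{hK} and Lemma \ref{LK} give $\hX,\hY,\hX\hY\in L^1$. If $X$ or
$Y$ is degenerate, both values are $0$. Otherwise Theorem \ref{Thatfin}
applies.
\end{proof}

\section{Necessity of the moment condition}\label{Snec}

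Lemma \ref{LK} can be wasteful. In $\ell^\ga$, for instance,
$K(re_i,re_j)=0$ for all $r$ and all $i\ne j$. We show that for $\ga<2$ such
configurations are the only obstacle to a converse of Theorem \ref{Tsuff}.

\begin{definition}\label{Dstar}
The space $\cX$ is \emph{$\ga$-star-free} if there are $N\ge2$ and
$\delta,r_0>0$ with the following property. If $r\ge r_0$ and
$x_1,\dots,x_N\in\cX$ satisfy $r\le\norm{x_i}\le2r$, then
$|K(x_i,x_j)|\ge\delta r^\ga$ for some $i\ne j$.
\end{definition}

\begin{lemma}\label{Lstar}
Every metric space is $\ga$-star-free for $\ga<1$. Hilbert spaces and
finite-dimensional normed spaces are $\ga$-star-free for $\ga<2$.
\end{lemma}

\begin{proof}
For $\ga<1$, the triangle inequality and \eqref{conc} give
\begin{align}\label{Klow}
 K(x,x')\ge(2-2^\ga)(\norm x\wedge\norm{x'})^\ga,
\end{align}
so $N=2$ will do. In a finite-dimensional normed space, if $N$ is large, two
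of the points are within distance $r$, and for them $K\ge r^\ga$.

In a Hilbert space, two of the unit vectors $x_i/\norm{x_i}$ have inner
product at least $-1/(N-1)$, as one sees by squaring their sum. For this pair
$d(x_i,x_j)^2\le\norm{x_i}^2+\norm{x_j}^2+8r^2/(N-1)$. By subadditivity of
$t^{\ga/2}$ and \eqref{conc},
\begin{align}
 K(x_i,x_j)\ge\bigl(2-2^{\ga/2}-(8/(N-1))^{\ga/2}\bigr)r^\ga ,
\end{align}
and the coefficient is positive for large $N$.
\end{proof}

In the next lemma and theorem we assume one of the following.
\begin{itemize}
\item[(A)] $\ga<2$, and $\cX$ and $\cY$ are $\ga$-star-free.
\item[(B)] $\ga\ge2$, and $\cX$ and $\cY$ are finite-dimensional normed
spaces.
\end{itemize}

\begin{lemma}\label{Llower}
Assume \textup{(A)} or \textup{(B)}. Let $F$ and $G$ be measurable functions
of $(Z_1,Z_2)$ such that a.s.
\begin{align}\label{FG}
 |F-K_{12}|\le C(R_1\vee R_2)^{\gax/2},\qquad
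 |G-L_{12}|\le C(S_1\vee S_2)^{\gax/2}.
\end{align}
If $F\in L^1$, then $\E m(R_1,R_2)<\infty$. If $F,G,FG\in L^1$, then
\eqref{M} holds.
\end{lemma}

\begin{proof}
\pfcase{A}{$\ga<2$}
Choose $N,\delta,r_0$ that work for both spaces. Let $j$ be large, and take
$N$ independent copies of $X$ conditioned on $2^j\le R<2^{j+1}$, if this event
has positive probability. Some pair of them has $|K|\ge\delta2^{j\ga}$, so by
symmetry the first pair has this property with probability at least
$\binom N2^{-1}$. The error in \eqref{FG} is only $O(2^{j\ga/2})$. Hence
$\E|F|\ge c\sum_{j\ge J}u_j^2$ for some $J$, and the first claim follows from
\eqref{marg}.

For the second claim, let $j,k$ be large. Call two points $(x,y)$ and
$(x',y')$ of $Q_{jk}$ a \emph{good pair} if $|K(x,x')|\ge\delta2^{j\ga}$ and
$|K(y,y')|\ge\delta2^{k\ga}$. By Ramsey's theorem there is an $N'$ such that
every colouring of the pairs from $N'$ points with two colours has $N$ points
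whose pairs all have the same colour. Any $N'$ points of $Q_{jk}$ contain a
good pair. Otherwise we could colour each pair by an inequality that it
violates, and contradict Definition \ref{Dstar} in one of the spaces. As
before, given $Z_1,Z_2\in Q_{jk}$, the pair $(Z_1,Z_2)$ is therefore good with
probability at least $\binom{N'}2^{-1}$. Thus, for some $J$,
\begin{align}
 \E|FG|\ge c\sum_{j,k\ge J}w_{jk}^2 .
\end{align}
For $k<J$ we have $w_{jk}\le Cu_j$, which is square summable by the first
claim. The terms with $j<J$ are symmetric. Lemma \ref{Ldyadic} gives
\eqref{M}.

\pfcase{B}{$\ga\ge2$}
Partition $\cX\setminus\{0\}$ into finitely many Borel cones, each meeting
the unit sphere in a set of diameter at most $\frac12$. If $x,x'$ are in the
same cone and $s:=\norm{x'}\le t:=\norm x$, then $\norm{x-x'}\le t-s/2$.
Consequently
\begin{align}
 K(x,x')\ge t^\ga-t^{\ga-1}(t-s/2)=\tfrac12st^{\ga-1}.
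\end{align}
The error in \eqref{FG} is $O(t^{\ga-1})$. Hence there is an $r_1$ such that
$F\ge R_1^{\ga-1}$ whenever $X_1,X_2\in E$, where $E$ is the part of any one
cone on which $\norm x\ge r_1$. Thus
$\E|F|\ge\P(X\in E)\E[R^{\ga-1};X\in E]$. The last factor is therefore finite
for each cone, and $\E R^{\ga-1}<\infty$, which is the first claim.

The same argument for $FG$ and products of two cones shows that
$\E[(RS)^{\ga-1};R\wedge S\ge r_1]<\infty$ for large $r_1$. On the
complementary event, $(RS)^{\ga-1}\le C(R^{\ga-1}+S^{\ga-1})$, which is
integrable by the first claim.
\end{proof}

\begin{theorem}\label{Tnec}
Assume \textup{(A)} or \textup{(B)}, and let $X,Y$ be non-degenerate. The
following are equivalent.
\begin{enumerate}
\item $\hD(X,Y)$ is finite.
\item $\tD(X,Y)$ is finite.
\item Condition \eqref{M} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems \ref{Tsuff} and \ref{Thatfin}, only (ii)$\implies$(iii) remains.
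Since $\hX\in L^1$, we can fix $X_3,X_4$ such that $F:=-\hX$ is integrable in
$X_1,X_2$. This $F$ satisfies \eqref{FG}, by \eqref{hK} and Lemma \ref{LK}.
Hence Lemma \ref{Llower} shows that
\begin{align}\label{L1}
 \hX\in L^1\implies\E m(R_1,R_2)<\infty .
\end{align}
In particular $K_{12}\in L^1$, so \eqref{tK} holds. By Lemma \ref{LK},
\eqref{fr} and the Cauchy--Schwarz inequality,
\begin{align}
 |\bar K_1|\le C\ip{f_{R_1},\E f_R}
 \le CR_1^{\gax/2}\bigl(\E m(R_1,R_2)\bigr)^{1/2}.
\end{align}
The same holds for $Y$. Thus $F:=-\tX$ and $G:=-\tY$ satisfy \eqref{FG}, and
the second part of Lemma \ref{Llower} gives \eqref{M}.
\end{proof}

The geometric assumptions cannot be dropped. The constructions below develop
the example for $\ell^1$ in \cite[Remark 9.9]{Janson}.

\begin{theorem}\label{Tsharp}
Suppose that $\ga<2$ and $\cX$ is not $\ga$-star-free (for example,
$\cX=\ell^\ga$ with $1\le\ga<2$), or that $\ga\ge2$ and $\cX=\ell^2$. Then
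there is an $X$ in $\cX$ such that $\hD(X,X)=\tD(X,X)<\infty$, although
\eqref{M} fails for $Y=X$.
\end{theorem}

\begin{proof}
In both cases we choose numbers $p_n$ and points $x_{n,i}$, where $n\ge1$ and
$1\le i\le2^n$. We let $X=x_{n,i}$ with probability $2^{-n}p_n$, and $X=o$
with the remaining probability. By \eqref{hK} and Theorem \ref{Thatfin}, it
suffices that $K_{12}\in L^2$ while \eqref{M} fails.

Let first $\ga<2$; then $\ga\ge1$ by Lemma \ref{Lstar}. Since $\cX$ is not
$\ga$-star-free, we can choose $r_1\ge2$, $r_n\ge2^nr_{n-1}$ and points with
$r_n\le\norm{x_{n,i}}\le2r_n$ and $|K(x_{n,i},x_{n,j})|\le2^{-n}r_n^\ga$ for
$i\ne j$. Let $p_n:=r_n^{-\ga}$. Using Lemma \ref{LK} for all other pairs, we
get
\begin{align}
 \E K_{12}^2\le C\sum_n2^{-n}+C\sum_{l<n}(r_l/r_n)^{2\theta}<\infty,
\end{align}
while $\E(R_1\wedge R_2)^{2\ga}\ge\sum_np_n^2r_n^{2\ga}=\infty$.

For $\ga\ge2$, take all $x_{n,i}$ orthogonal, with
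$\norm{x_{n,i}}=r_n:=2^n$, and let $p_n:=r_n^{2-2\ga}$. Then
$\E R^{2\ga-2}=\infty$. The event $X_1=X_2$ contributes
$4\sum_n2^{-n}r_n^{4-2\ga}<\infty$ to $\E K_{12}^2$. For orthogonal vectors
of lengths $s\le t$ we have $K=0$ if $\ga=2$, and $|K|\le Cs^2t^{\ga-2}$ if
$\ga>2$. In the latter case such pairs contribute at most
$C\sum_{l\le n}r_l^{6-2\ga}r_n^{-2}\le C\sum_lr_l^{4-2\ga}<\infty$.
\end{proof}

\subsection{Conditions on the marginals}
The Lorentz space condition $\norm X\in L^{\ga,2\ga}$ means that
\begin{align}\label{Lorentz}
 \int_0^\infty\P(\norm X>t)^2\,t^{2\ga-1}\dd t<\infty,
\end{align}
or equivalently that $\E(R_1\wedge R_2)^{2\ga}<\infty$.

\begin{corollary}\label{CLor}
Let $0<\ga<2$. If $\norm X,\norm Y\in L^{\ga,2\ga}$, then \eqref{M} holds, so
$\hD$ and $\tD$ are finite and equal. The equivalence
\begin{align}
 \hD(X,X)<\infty\iff\norm X\in L^{\ga,2\ga}
\end{align}
holds for every $X$ in $\cX$ if and only if $\cX$ is $\ga$-star-free. In
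particular, it holds in every separable Hilbert space.
\end{corollary}

\begin{proof}
The first claim follows from the Cauchy--Schwarz inequality. For $Y=X$,
\eqref{M} is \eqref{Lorentz}, so Theorems \ref{Tnec} and \ref{Tsharp} give
the rest.
\end{proof}

This answers Problems 9.7 and 9.10 of \cite{Janson}; for $\ga\ge2$ the
optimal space is $L^{2\ga-2}$, again by Theorem \ref{Tnec}. For $1<\ga<2$ the
answer $L^{\ga,2}$ was conjectured in \cite[Remark 9.8]{Janson}, but that
space is strictly smaller than $L^{\ga,2\ga}$.

\begin{remark}
The conditions $\E\norm X^p<\infty$ and $\E\norm Y^q<\infty$ guarantee a
finite distance covariance if and only if $1/p+1/q\le2/\gax$. In this range
H\"older's inequality gives \eqref{M+}. Outside it, let $T$ be uniform on
$(0,1)$, and take $X=T^{-s}$ and $Y=T^{-t}$ with $0<s<1/p$, $0<t<1/q$ and
$s+t=2/\gax$. Then \eqref{M} fails, since
$\E(T_1\vee T_2)^{-2}=\E T^{-1}=\infty$.
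\end{remark}

\begin{problem}
For $\ga\ge2$, in exactly which metric spaces is \eqref{M} necessary?
\end{problem}

\section{Hilbert spaces}\label{SH}

In this section $\cX$ and $\cY$ are Hilbert spaces and $\ga<2$. Let
$g(t):=1-e^{-t^2/2}$. The measure $\sigma$ is normalized so that
$\int g(rt)\,\sigma(\mathrm dr)=t^\ga$. Since
$g(s)g(t)=g(s)+g(t)-g(\sqrt{s^2+t^2})$, it follows from \eqref{conc} that
\begin{align}\label{gg}
 c(s\wedge t)^\ga\le\int g(rs)g(rt)\,\sigma(\mathrm dr)\le(s\wedge t)^\ga .
\end{align}
We use a form of Schoenberg's embedding \cite{Sch}, cf.\
\cite[Remark 5.4]{Janson}. Regard $\phi(x):=e^{\ii r\xi\cdot x}-1$ as a
function of $(\xi,r)$ in $L^2(\P\times\sigma)$. Since
$\E e^{\ii r\xi\cdot x}=1-g(r\norm x)$, we have
$\ip{\phi(x),\phi(x')}=K(x,x')$. Define $\psi(y)$ in the same way as a
function of $(\eta,s)$, and put
\begin{align}\label{Fik}
 F_{ik}:=\bigl(\phi(X_i)-\phi(X_k)\bigr)\otimes\bigl(\psi(Y_i)-\psi(Y_k)\bigr).
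\end{align}
By \eqref{hK},
\begin{align}\label{FF}
 \ip{F_{ik},F_{jl}}=\hX(i,j,k,l)\hY(i,j,k,l).
\end{align}

\begin{theorem}\label{TH}
Let $\cX,\cY$ be separable Hilbert spaces and let $0<\ga<2$.
\begin{enumerate}
\item If $\hD$ is finite, in particular if \eqref{M} holds, then $\HD=\hD$.
\item If $\hX,\hY\in L^1$, then $\HD<\infty$ if and only if \eqref{M} holds.
\item For every $X$ we have $\HD(X,X)=\hD(X,X)$, and this value is finite if
and only if $\norm X\in L^{\ga,2\ga}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): Let $G$ be the expectation of $F_{13}$ over $Z_1,Z_3$, taken pointwise
in $(\xi,r,\eta,s)$. It is twice the conditional covariance in \eqref{dH}, so
$\norm G^2=4\HD$. Let $I_{ik}^n$ be the indicator that $R_i,S_i,R_k,S_k\le n$,
and let $G_n$ be the pointwise expectation of $I_{13}^nF_{13}$. Since
$|F_{13}|\le4$, we have $G_n\to G$ pointwise. The $L^2$ norm of
$I^n_{13}F_{13}$ is bounded for each $n$. Hence Fubini's theorem, \eqref{FF}
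and dominated convergence give
\begin{align}
 \ip{G_n,G_{n'}}=\E\bigl[I_{13}^nI_{24}^{n'}\hX\hY\bigr]\to4\hD
 \qquad\text{as }n,n'\to\infty .
\end{align}
Thus $(G_n)$ is a Cauchy sequence in $L^2$. Its limit must be $G$, and
$\norm G^2=4\hD$.

(ii): By (i), only necessity remains. Jensen's inequality for the expectation
over $\xi,\eta$ in \eqref{dH} gives, for any $X$ and $Y$,
\begin{align}\label{Jensen}
 \HD\ge\iint\Cov\bigl(g(r\norm X),g(s\norm Y)\bigr)^2\,
 \sigma(\mathrm dr)\,\sigma(\mathrm ds).
\end{align}
By \eqref{L1} and \eqref{marg}, $(R_1\wedge R_2)^\ga$ and
$(S_1\wedge S_2)^\ga$ are integrable. By \eqref{gg}, the functions
$\E g(r\norm X)$ and $\E g(s\norm Y)$ are then in $L^2(\sigma)$. If
$\HD<\infty$, it follows that $\E[g(r\norm X)g(s\norm Y)]$ is in
$L^2(\sigma\times\sigma)$. By \eqref{gg} again,
$(\norm{X_1}\wedge\norm{X_2})^\ga(\norm{Y_1}\wedge\norm{Y_2})^\ga$ is
integrable. Together with the two marginal bounds, this is \eqref{M}.

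(iii): By (i) and Corollary \ref{CLor}, it suffices to deduce \eqref{Lorentz}
from $\HD(X,X)<\infty$. The covariance in \eqref{Jensen} is now
\begin{align}
 \tfrac12\E\bigl[\bigl(g(r\norm{X_1})-g(r\norm{X_2})\bigr)
 \bigl(g(s\norm{X_1})-g(s\norm{X_2})\bigr)\bigr],
\end{align}
where the integrand is non-negative. Choose $t_0>0$ with
$\P(\norm X\le t_0)>0$, and let $r\le s\le2r\le1/(2t_0)$. If
$\norm{X_1}>1/r$ and $\norm{X_2}\le t_0$, both factors are at least
$g(1)-g(\frac12)$. The covariance is thus at least $c\P(\norm X>1/r)$, and
\eqref{Jensen} gives
$\int_0^{1/(4t_0)}\P(\norm X>1/r)^2r^{-1-2\ga}\dd r<\infty$. This is
\eqref{Lorentz}.
\end{proof}

The assumption in (ii) cannot be omitted, since $\HD=0$ for independent
variables, however heavy their tails. Theorem \ref{TH} and this observation
answer Problems 9.14 and 9.15 of \cite{Janson}. One case involving infinite
values is not settled here.

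\begin{problem}
If $\hX\notin L^1$, does $\hD=+\infty$ imply $\HD=+\infty$?
\end{problem}

\section{Consistency}\label{Scons}

We return to general spaces. Let $H(i,j,k,l):=\hX(i,j,k,l)\hY(i,j,k,l)$. The
distance covariance of the empirical distribution of $Z_1,\dots,Z_n$ is
\begin{align}
 V_n:=\frac1{4n^4}\sum_{i,j,k,l\le n}H(i,j,k,l)
 =\frac1{4n^4}\sum_{q=1}^4T_{n,q},
\end{align}
where $T_{n,q}$ is the sum of the terms with exactly $q$ distinct indices.
The function $H$ is invariant under cyclic shifts, and it vanishes if $i=k$
or $j=l$. Thus every non-zero term with a repeated index is a shift of some
$H(i,i,k,l)$. Put $W:=(RS)^{\gax/2}$, so that \eqref{M+} says $\E W<\infty$.

We use two classical strong laws. Hoeffding's law \cite{Hoe} says that a
$U$-statistic with an integrable kernel converges a.s.\ to its mean. The
Marcinkiewicz--Zygmund law \cite[Section 6.7]{Gut} says that the sum of $n$
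i.i.d.\ variables with a finite moment of order $p\in(0,1)$ is a.s.\
$o(n^{1/p})$.

\begin{theorem}\label{Tcons}
Let $\ga>0$ and let $\cX,\cY$ be any separable metric spaces.
\begin{enumerate}
\item If \eqref{M+} holds, then $V_n\to\DC(X,Y)$ a.s.
\item If \eqref{M} holds and $t\P(W>t)\to0$ as $t\to\infty$, then
$V_n\to\DC(X,Y)$ in probability.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases \eqref{M} holds. By Theorem \ref{Tsuff} and Hoeffding's law,
$T_{n,4}/(4n^4)\to\DC(X,Y)$ a.s. To bound the other terms, let
$v_i:=f_{R_i}$ and $v'_i:=f_{S_i}$. By \eqref{hK}, Lemma \ref{LK} and
\eqref{fr}, $|\hX(i,i,k,l)|\le C\ip{v_i+v_k,v_i+v_l}$, and similarly for
$\hY$. Hence
\begin{align}\label{diag}
 \sum_{k,l\le n}|H(i,i,k,l)|
 \le C\Bigl\lVert\sum_{k\le n}(v_i+v_k)\otimes(v'_i+v'_k)\Bigr\rVert^2 .
\end{align}
Let $A_n:=\norm{n^{-1}\sum_{k\le n}v_k\otimes v'_k}$ and
$\Delta_n:=n^{-2}\sum_{i\le n}W_i^2$. By \eqref{Mm} and Hoeffding's law,
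\begin{align}
 A_n^2=n^{-2}\sum_{k,l\le n}m(R_k,R_l)m(S_k,S_l)=\Delta_n+O(1)
 \qquad\text{a.s.}
\end{align}
Since $m\ge1$, the numbers $1$, $\norm{n^{-1}\sum_kv_k}$ and
$\norm{n^{-1}\sum_kv'_k}$ are at most $A_n$. Also $1$, $\norm{v_i}$ and
$\norm{v'_i}$ are at most $\norm{v_i}\,\norm{v'_i}=W_i$. The norm in
\eqref{diag} is therefore at most $4nW_iA_n$. Summing over $i$, we obtain
a.s.
\begin{align}
 V_n=\DC(X,Y)+o(1)+O(\Delta_n+\Delta_n^2),
\end{align}
with a finite random implied constant.

In case (i), $\Delta_n\to0$ a.s.\ by the Marcinkiewicz--Zygmund law with
$p=\frac12$. In case (ii), $n\P(W>n)\to0$ and
$n^{-1}\E[W^2;W\le n]\le n^{-1}\int_0^n2t\P(W>t)\dd t\to0$, so $\Delta_n\to0$
in probability.
\end{proof}

For the converse we need a simple consequence of non-degeneracy.

\begin{lemma}\label{Ltwo}
Let $X,Y$ be non-degenerate. There are points $z^t=(x^t,y^t)$, $t=1,2$, in
the support of $Z$, and $c>0$, such that the two sets
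\begin{align}
 E^t:=\bigl\{(x,y):d(x,x^t)\ge c(1\vee\norm x),\
 d(y,y^t)\ge c(1\vee\norm y)\bigr\}
\end{align}
together cover the complement of a bounded set.
\end{lemma}

\begin{proof}
Take two support points with different first coordinates. If their second
coordinates agree, take a third support point with another second coordinate;
it differs from one of the first two in both coordinates. So we can choose
$z^1,z^2$ at distance at least $2\eps>0$ in each coordinate. Outside a
bounded set, one coordinate of $(x,y)$ is at distance at least $\eps$ from
the corresponding coordinates of both $z^1$ and $z^2$. The other coordinate
is at distance at least $\eps$ from that of at least one of them. Finally,
$d(x,x^t)\ge\eps$ implies $1\vee\norm x\le Cd(x,x^t)$, and similarly for $y$.
\end{proof}

In general metric spaces $T_{n,4}$ might cancel the other terms. We separate
them by random thinning and hypercontractivity, a device from the decoupling
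theory of $U$-statistics \cite{dlPMS,LZ}.

\begin{theorem}\label{Tconv}
Let $X,Y$ be non-degenerate. Suppose that $\ga\le1$, or that $\ga<2$ and
$\cX,\cY$ are Hilbert spaces. If \eqref{M+} fails, then
$\limsup_n|V_n|=\infty$ a.s. Hence $V_n$ converges a.s.\ to a finite limit if
and only if \eqref{M+} holds.
\end{theorem}

\begin{proof}
Suppose that $\sup_n|V_n|<\infty$ with positive probability. By the
Hewitt--Savage law this holds a.s. We show that $W_n=O(n)$ a.s., which gives
$\E W<\infty$ by the second Borel--Cantelli lemma.

\pfcase1{$\ga\le1$}
Since $d^\ga$ is a metric,
\begin{align}\label{three}
 -\hX(i,i,k,l)=d(X_i,X_k)^\ga+d(X_i,X_l)^\ga-d(X_k,X_l)^\ga\ge0 .
\end{align}
The same holds for $\hY$, so all terms of $T_{n,1},T_{n,2},T_{n,3}$ are
non-negative. Let $\eps_i$ be independent and uniform on $\{0,1\}$,
independent of $(Z_i)$, and let
\begin{align}
 G_n:=\sum_{i,j,k,l\le n}\eps_i\eps_j\eps_k\eps_lH(i,j,k,l).
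\end{align}
The subsequence $(Z_i:\eps_i=1)$ has the same law as $(Z_i)$, so
$\sup_nn^{-4}|G_n|<\infty$ a.s. Let $\P_\eps$ and $\E_\eps$ refer to
$(\eps_i)$ only. For almost every sequence $(Z_i)$ there is thus a $B<\infty$
with $\P_\eps(|G_n|>Bn^4)<9^{-5}$ for all $n$.

Now $G_n$ is a polynomial of degree at most 4 in the $\eps_i$, so Bonami's
inequality \cite{Bon} gives $\E_\eps G_n^4\le9^4(\E_\eps G_n^2)^2$. By the
Paley--Zygmund inequality, $G_n^2\ge\frac14\E_\eps G_n^2$ with
$\P_\eps$-probability at least $9^{-5}$. Consequently
$|\E_\eps G_n|\le2Bn^4$. Since $\E_\eps G_n=\sum_q2^{-q}T_{n,q}$, we get a.s.
\begin{align}\label{sep}
 \sum_{k,l<n}H(n,n,k,l)&\le T_{n,3}+3T_{n,2}+7T_{n,1}\notag\\
 &=16\E_\eps G_n-4n^4V_n=O(n^4).
\end{align}
Let $N^t$ be the set of points whose coordinates are within $d^\ga$-distance
$\delta$ of those of $z^t$ in Lemma \ref{Ltwo}. If $Z_n\in E^t$ and
$Z_k,Z_l\in N^t$, then \eqref{three} with $i=n$ is at least
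$2d(X_n,x^t)^\ga-4\delta\ge cR_n^\ga$, provided $\delta$ is small enough.
Together with the same bound for $Y$, this gives $H(n,n,k,l)\ge cW_n^2$.
Almost surely, for large $n$, each $N^t$ contains at least $cn$ of
$Z_1,\dots,Z_{n-1}$. Since $W$ is bounded outside $E^1\cup E^2$, \eqref{sep}
gives $W_n=O(n)$.

\pfcase2{Hilbert spaces}
Let $\bar\phi_n$ and $\bar\psi_n$ be the averages of $\phi(X_i)$ and
$\psi(Y_i)$ over $i\le n$, and let
\begin{align}\label{Sigma}
 \Sigma_n:=\sum_{i\le n}(\phi(X_i)-\bar\phi_n)\otimes(\psi(Y_i)-\bar\psi_n)
 =\frac1{2n}\sum_{i,k\le n}F_{ik}.
\end{align}
By \eqref{FF}, $\norm{\Sigma_n}^2=n^2V_n=O(n^2)$. The usual updating formula
for a sample covariance is
\begin{align}\label{update}
 \Sigma_{n+1}-\Sigma_n=\frac n{n+1}
 (\phi(X_{n+1})-\bar\phi_n)\otimes(\psi(Y_{n+1})-\bar\psi_n).
\end{align}
We have $|\phi(x)-\bar\phi_n|=|1-n^{-1}\sum_ke^{\ii r\xi\cdot(X_k-x)}|$. By
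Jensen's inequality in $\xi$ and \eqref{gg},
\begin{align}\label{far}
 \norm{\phi(x)-\bar\phi_n}^2
 \ge\frac c{n^2}\sum_{k,l\le n}
 \bigl(\norm{X_k-x}\wedge\norm{X_l-x}\bigr)^\ga .
\end{align}
Choose two balls at positive distance from each other, each containing $X$
with positive probability. Every $x$ is at distance at least
$c(1\vee\norm x)$ from one of them. Hence, a.s.\ for large $n$, the
right-hand side of \eqref{far} is at least $c(1\vee\norm x)^\ga$ for all $x$.
The same holds for $Y$, and \eqref{update} gives $W_{n+1}=O(n)$.
\end{proof}

\begin{remark}
Problem 9.11 of \cite{Janson} asks whether $\norm X,\norm Y\in L^{\ga,2\ga}$
suffices for strong consistency. It does not: if $\ga\le1$, $Y=X$ and
$\norm X\in L^{\ga,2\ga}\setminus L^\ga$, then $V_n$ is a.s.\ unbounded. It
does suffice for convergence in probability, for every $\ga<2$. Indeed,
\eqref{Lorentz} implies $t^\ga\P(\norm X>t)\to0$, and
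$W\le R^\ga\vee S^\ga$, so Theorem \ref{Tcons}(ii) applies.
\end{remark}

\begin{example}
For $1<\ga<2$, Theorem \ref{Tconv} does not extend to all metric spaces. Let
$\cY$ consist of $0$ and the $q$ vertices of a regular simplex inscribed in
the Euclidean unit sphere and centred at $0$, with
$d(y,y'):=|y-y'|^{2/\ga}$. For large $q$ all non-zero distances lie in
$[1,2]$, so $d$ is a metric. Let $Y$ be uniform on $\cY$. Let $X$ be real,
with $X=0$ when $Y\ne0$, $\E|X|^{\ga/2}=\infty$ and $\E|X|^{3\ga/8}<\infty$.

With $\psi(y):=\sqrt2\,y$, the identities \eqref{FF} and \eqref{Sigma} remain
valid. Since $\phi(X_i)\otimes\psi(Y_i)=0$, they give
$V_n=\norm{\bar\phi_n}^2\norm{\bar\psi_n}^2$. Almost surely,
$\norm{\bar\phi_n}=o(n^{1/3})$ by the Marcinkiewicz--Zygmund law with
$p=\frac34$, and $\norm{\bar\psi_n}=o(n^{-1/3})$ because $Y$ is bounded and
centred. Thus $V_n\to0$ a.s., although \eqref{M+} fails.
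\end{example}

\section{Infinite and undefined values}\label{Sinf}

The last theorem answers Problem 9.20 of \cite{Janson}. Together with
Theorems \ref{Tequal}, \ref{Thatfin} and \ref{Tnec}, it also answers
Problem 9.13 there, both for general spaces and for $\bbR$.

\begin{theorem}\label{Tinf}
As the spaces and the law of $(X,Y)$ vary, the following hold.
\begin{enumerate}
\item $\hD=-\infty$ can occur if and only if $\ga\ge1$.
\item $\tD=-\infty$ can occur if and only if $\ga>1$.
\item $\tD$ can be finite with $\hD$ undefined if and only if $\ga>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with the ``only if'' parts, for which we may assume that $X$ and $Y$
are non-degenerate. In (ii) and (iii) they follow from Theorem \ref{Tle1}.
For (i), let $\ga<1$ and $\E(\hX\hY)_+<\infty$. Take $E^t$ and $N^t$ as in
the proof of Theorem \ref{Tconv}. If $Z_1,Z_2\in E^t$ and $Z_3,Z_4\in N^t$,
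then \eqref{Klow} with base point $x^t$ gives, for small $\delta$,
\begin{align}
 -\hX\ge d(X_1,x^t)^\ga+d(X_2,x^t)^\ga-d(X_1,X_2)^\ga-4\delta
 \ge c(R_1\wedge R_2)^\ga .
\end{align}
The same holds for $\hY$. Hence
$\sum_{j,k}2^{(j+k)\ga}\P(Z\in Q_{jk}\cap E^t)^2<\infty$ for $t=1,2$. All but
finitely many $Q_{jk}$ lie in $E^1\cup E^2$, so \eqref{M} holds by Lemma
\ref{Ldyadic}, and $\hD$ is finite.

We turn to the examples, and let $\ga\ge1$. Let $\mathbb G:=\mathbb Z_2^2$
and let $B_n$, $n\ge1$, be disjoint copies of
$\mathbb G\times\{1,\dots,4^n\}$. Let $\Omega:=\{o\}\cup\bigcup_nB_n$, with
$\norm o:=0$ and $\norm z^\ga:=3^n$ for $z\in B_n$. Given
$\gamma:\mathbb G\to[2-2^\ga,1]$, let $K^0(z,z'):=3^n\gamma(u+u')$ if
$z=(u,i)$ and $z'=(u',i')$ lie in the same $B_n$, and $K^0(z,z'):=0$
otherwise. For $z\ne z'$, define
\begin{align}
 d(z,z')^\ga:=\norm z^\ga+\norm{z'}^\ga-K^0(z,z').
\end{align}
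Then $\norm z\vee\norm{z'}\le d(z,z')\le\norm z+\norm{z'}$ for $z\ne z'$,
which implies the triangle inequality. Let $\cX$ and $\cY$ be $\Omega$ with
the metrics given by two non-zero functions $\gamma$ and $\gamma'$, and write
$L^0$ for the kernel given by $\gamma'$. Let $X$ and $Y$ be the same random
point, which lies in $B_n$ with probability $2^{-n}$ and is uniform there.

We have $K=K^0+K^1$ and $L=L^0+L^1$, where $K^1$ and $L^1$ vanish off the
diagonal. All these kernels are $O(3^n)$ on $B_n\times B_n$ and vanish
elsewhere. They are integrable, since $\sum_n3^n4^{-n}<\infty$. Moreover,
$K^1_{12}L^0_{ij}$ and $K^1_{12}L^1_{ij}$ are integrable for all $i\ne j$. If
$\{i,j\}$ is disjoint from $\{1,2\}$, this follows by independence, and
otherwise from
\begin{align}
 \sum_n9^n\P(X_1=X_2\in B_n)\le\sum_n9^n16^{-n}<\infty .
\end{align}
The same holds with $K$ and $L$ interchanged. Consequently, when we compute
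$\hX\hY$, $a_{12}b_{12}$ or $a_{12}b_{13}$ from \eqref{hK} and \eqref{tK}, we
may replace $K,L$ by $K^0,L^0$ at the cost of an integrable error. Note also
that
\begin{align}\label{adj}
 \E|K^0_{12}L^0_{13}|=c\sum_n9^n8^{-n}=\infty .
\end{align}

(i): Take $\gamma,\gamma'\ge0$ with disjoint supports. Then
$K^0_{12}L^0_{12}=0$. Up to an integrable term, $-\hX\hY$ is a sum of eight
non-negative variables distributed as $K^0_{12}L^0_{13}$. Hence $\hD=-\infty$
by \eqref{adj}.

(ii): If $\ga>1$, we can choose $\gamma$ and $\gamma'$ with mean zero on
$\mathbb G$. Then $K^0$ and $L^0$ are already doubly centred, so
\begin{align}\label{cent}
 a_{12}b_{12}-K^0_{12}L^0_{12}\in L^1,\qquad
 a_{12}b_{13}-K^0_{12}L^0_{13}\in L^1 .
\end{align}
Take $\gamma$ small and $\gamma'=-\gamma$. Since
$\E(K^0_{12})^2=c\sum_n9^n4^{-n}=\infty$, we get $\tD=-\infty$.

(iii): Take instead $\gamma,\gamma'$ with mean zero and disjoint supports,
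which is possible because $\mathbb G$ has four elements. By \eqref{cent} and
\eqref{adj}, $\tD$ is finite while $a_{12}b_{13}\notin L^1$. Hence $\hD$ is
not finite, by Theorem \ref{Thatfin}. By Theorem \ref{Tequal} it is
undefined.
\end{proof}

\appendix

\section{An inequality for bilinear forms}\label{SA}

Let $e_1,\dots,e_n$ be the standard basis of $\bbR^n$, where $n\ge2$, and let
$D:=\{e_i-e_k:i\ne k\}$.

\begin{lemma}\label{LA}
There is a constant $C_n$ such that all bilinear forms $\Phi,\Psi$ on
$\bbR^n\times\bbR^n$ satisfy
\begin{align}\label{la}
 \max_{D\times D}|\Phi|\cdot\max_{D\times D}|\Psi|
 \le C_n\max_{D\times D}|\Phi\Psi| .
\end{align}
\end{lemma}

\begin{proof}
The set $D$ spans $E:=\{u\in\bbR^n:\sum_iu_i=0\}$. Both sides of \eqref{la}
depend only on the restrictions of the forms to $E\times E$, and
$\max_{D\times D}|\Phi|$ is a norm on the space of such restrictions. By
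homogeneity and compactness, it suffices to show that if $\Phi\Psi=0$ on
$D\times D$, then $\Phi$ or $\Psi$ vanishes on $E\times E$.

Every quadratic form $q$ on $\bbR^n$ satisfies
\begin{align}
 q(u)=-\frac12\sum_{i,k}u_iu_k\,q(e_i-e_k),\qquad u\in E .
\end{align}
The product $\Phi(u,v)\Psi(u,v)$ is a quadratic form in $u$ for fixed $v$,
and in $v$ for fixed $u$. Applying the identity twice, we see that it
vanishes on $E\times E$ if it vanishes on $D\times D$. A product of two
non-zero real polynomials on $E\times E$ is non-zero, so one factor vanishes.
\end{proof}

\end{document}
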